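\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\occ}{\ensuremath{\mathrm{occ}}}
\newcommand{\cost}{\ensuremath{\mathrm{cost}}}
\newcommand{\name}{\ensuremath{\mathrm{name}}}
\newcommand{\Ex}{\mathbb{E}}
\newenvironment{proof}{\noindent\emph{Proof.} }{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Substring Range Reporting with Small Workspace\\ Needs Superlinear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Substring range reporting can be solved with optimal query time in $O(n\log^\varepsilon n)$ words, and it is natural to ask whether $O(n)$ words suffice. We show that they do not if the query algorithm uses $o(\log\log n)$ words of workspace besides an unbounded recursion stack. The known solutions need only a constant number of such words. We assume nothing about how the input is stored, and we allow randomization. Our results for this class of query algorithms are the following.
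\begin{itemize}
\item Substring range reporting with query time $O(m+\log^{O(1)}n+\occ)$ requires $\omega(n)$ words. With constant workspace it requires $n(\log\log n)^{\Omega(1)}$ words.
\item The same holds for \emph{planar orthogonal range reporting}. In particular, linear space and the optimal query time $O(\log\log n+\occ)$ cannot be achieved together. The earlier cell probe bounds in this direction apply to decoding a single point, and not to range reporting itself.
\item No index of $O(n)$ bits for binary strings locates a pattern in $O(m+\occ)$ time.
\end{itemize}
The proof converts an algorithm that reports many points together into one that finds a single point from a short hint, and then shows that short hints do not help.
\end{abstract}

\section{Introduction}
Let $S$ be a string of length $n$ in which every position has an integer label. A \emph{substring range reporting} query consists of a pattern $P$ of length $m$ and an interval. It asks for the $\occ$ occurrences of $P$ whose starting positions have labels in the interval. Bille and G{\o}rtz~\cite{BG} introduced the problem as a common generalization of position-restricted substring searching~\cite{MN} and of indexing with intervals or gaps. For labels in $[0,n]$ they achieved the optimal query time $O(m+\occ)$ with $O(n\log^\varepsilon n)$ words, for any constant $\varepsilon>0$.

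The factor $\log^\varepsilon n$ comes from planar range reporting, where it goes back to Chazelle~\cite{Ch88}. In the known solutions it must be paid either in the space or in the time for each reported point. Compressed suffix arrays face the same choice~\cite{GV,Rao}. Whether some such overhead is necessary is a long-standing question. Gr{\o}nlund and Larsen~\cite{GL} proved that it is necessary for decoding \emph{one} compressed point. As they point out, this leaves range reporting open, since a batch of points might be cheaper to decode than its members one by one.

In this paper we prove lower bounds for the reporting problems themselves. They hold for every representation of the input and for batches of any size. The one restriction is on the scratch memory of the query algorithm.
\begin{itemize}
\item We prove a trade-off for substring range reporting between space, workspace, search time, and time per occurrence. It rules out linear space with optimal query time whenever the workspace is $o(\log\log n)$ words.
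\item We prove the same trade-off for planar range reporting and for compact string indexing.
\end{itemize}
We do not settle the question for unrestricted workspace, and our space bound does not match the upper bound. Section~\ref{sec:limits} discusses both gaps.

\subsection{Substring Range Reporting}
We use the cell probe model with word size $w=\Theta(\log n)$, $w\ge\log n$. Logarithms are binary. A data structure is an array of read-only cells whose contents are an arbitrary function of the input.

A query algorithm with \emph{workspace} $s$ has a state of $sw$ bits, an initially empty stack of words with no height limit, and a write-only output. Until it halts, it performs one \emph{action} per step: it probes a cell, pushes a word, pops a word, outputs an item, or does nothing. The action is an arbitrary function of the query, the step number, and the state. The next state is an arbitrary function of these and of the word just read, if any. The query time is the number of steps. The data structure and the algorithm may share a random string. In that case time bounds are in expectation, and each query must be answered correctly with probability at least $2/3$. A correct answer lists every occurrence once, in any order.

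This model contains every word RAM algorithm that uses $O(s)$ words of writable memory together with recursion of any depth with $O(1)$ words per call. For example, the planar structures of Chan, Larsen, and P\u{a}tra\c{s}cu~\cite{CLP} have $s=O(1)$, and so does the index of~\cite{BG} when built on them.

\begin{theorem}\label{thm:main}
Let $C,t\ge2$, $s\ge1$, and $2\le Q\le\sqrt n$ be integers, possibly depending on $n$. Suppose that substring range reporting on binary strings of length $n$ with labels in $[0,n]$ can be solved with $Cn$ words, workspace $s$, and query time $Q+t\cdot\occ$ for all patterns of length at most $\log n$. Then
\begin{equation}\label{eq:main}
s\cdot(Ct)^{O(t)}\ \ge\ \log\left(\frac{\log n}{\log Q}\right).
\end{equation}
\end{theorem}

The patterns are short, so an $O(m)$ term in the query time can be absorbed in $Q$. Solving~\eqref{eq:main} for $C$, $t$, and $Q$ gives the following.

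\begin{corollary}\label{cor:main}
Let $\varepsilon>0$ be a constant.
\begin{enumerate}[(i)]
\item With workspace $o(\log\log n)$, query time $O(m+\log^{O(1)}n+\occ)$ requires $\omega(n)$ words. With workspace $(\log\log n)^{1-\varepsilon}$, it requires $n(\log\log n)^{\Omega(1)}$ words.
\item With workspace $(\log\log n)^{1-\varepsilon}$ and $O(n)$ words, query time $O(m+\log^{O(1)}n+t\cdot\occ)$ requires $t=\Omega(\log\log\log n/\log\log\log\log n)$.
\item With constant workspace and $O(n)$ words, query time $O(m+Q+\occ)$ requires $Q=n^{\Omega(1)}$.
\end{enumerate}
\end{corollary}

Part~(iii) is tight. A suffix tree combined with a range tree of constant height~\cite{BM} uses linear space and constant workspace, and has query time $O(m+n^\varepsilon+\occ)$.

The hard inputs route $N$ balls through a butterfly network, a familiar source of range searching lower bounds~\cite{Pat}. Each query asks for a large group of balls. Following Borodin and Cook~\cite{BC}, we cut its execution into short pieces, each of which can be restarted from a few words. This alone is not enough for two reasons. The restart information is too large to write down for every ball that needs it, and a ball output late in a piece may depend on all earlier probes of the piece.

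Our main new step removes both obstacles. We publish a small random sample of the cells, as in cell sampling~\cite{PTW}, and a small random sample of the balls. A decoder then tries \emph{all} possible restart values and discards those that contradict the sample. As in the halving algorithm~\cite{Lit}, the total number of bits needed to correct its predictions is at most about the length of the restart value. A typical ball can therefore be found with $O(t)$ probes from a hint that is a small fraction of a word. We finish with a version of the probe elimination argument of~\cite{GL} that tolerates such hints.

\subsection{Applications}
The proof also applies to two classic problems that underlie substring range reporting.
\begin{itemize}
\item \emph{Planar range reporting:} Store $n$ points of the $n\times n$ grid so that the $\occ$ points in an axis-parallel query rectangle can be reported.
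\item \emph{Compact string indexing:} Store a binary string of length $n$ in $O(n)$ bits so that the $\occ$ occurrences of a query pattern can be reported.
\end{itemize}

\paragraph{Previous results}
Planar range reporting can be solved in $O(\log\log n+\occ)$ time with $O(n\log^\varepsilon n)$ words~\cite{ABR,CLP}, and in $O((1+\occ)\log^\varepsilon n)$ time with $O(n)$ words~\cite{CLP}. The first query time is optimal for $n\log^{O(1)}n$ space~\cite{PT}, but that lower bound does not distinguish linear from superlinear space. Superlinear space bounds are known on the pointer machine~\cite{Ch90} and for cache-oblivious structures~\cite{AHZ}. They treat points as indivisible, and the word RAM structures above use less space than the pointer machine bound permits.

The structures of~\cite{CLP} decode each point by a \emph{ball inheritance} query. Gr{\o}nlund and Larsen~\cite{GL} showed that with $Cn$ words such a query needs $\Omega(\log\log n/\log(C\log\log n))$ probes. Kempa and Kociumaka~\cite{KK} recently transferred this bound to accessing one entry of a suffix array. These results are the closest to ours. They need no restriction on workspace and are quantitatively stronger, but they concern a single access. They give no lower bound for a reporting query, which has a search term to spend and is free to choose how it obtains its answers.

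\paragraph{Our results}
We obtain the following.
\begin{theorem}\label{thm:app}
With $C,t,s,Q$ as in Theorem~\ref{thm:main}, inequality~\eqref{eq:main} also holds for every solution with workspace $s$ and query time $Q+t\cdot\occ$ to
\begin{enumerate}[(i)]
\item planar range reporting in $Cn$ words, or
\item string indexing on binary strings in $Cn$ bits, for patterns of length at most $4\log n$.
\end{enumerate}
\end{theorem}
Corollary~\ref{cor:main} thus carries over to both problems, with bits in place of words for the second. To our knowledge, part~(i) is the first superlinear space lower bound for planar range reporting that places no restriction on what the cells contain.

\section{Basic Concepts}\label{sec:basic}
\subsection{Group Reporting}
Let $D\ge2$, $\ell$, and $M$ be positive integers, and put $\sigma=2^\ell$ and $N=M\sigma^D$. Write $[k]=\{0,\ldots,k-1\}$. There are $N$ \emph{balls}, one for each tuple $y=(y_1,\ldots,y_D,y_{D+1})\in[\sigma]^D\times[M]$. The last coordinate only serves to adjust the size.

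For each \emph{level} $i\in\{1,\ldots,D\}$, a \emph{group} of level $i$ is a tuple
$$G=(i;\,x_1,\ldots,x_{i-1};\,y_{i+1},\ldots,y_{D+1}),$$
with $y_{D+1}\in[M]$ and the other digits in $[\sigma]$. An input specifies a permutation $\pi_G$ of $[\sigma]$ for each of the $ND/\sigma$ groups. It assigns digits $x_1,\ldots,x_D$ to the ball $y$ one at a time: at level $i$ the ball belongs to the group $G$ displayed above, and $x_i=\pi_G(y_i)$. We identify a ball $b$ with the pair $(x,y)$. Its \emph{name} at level $i$ is
$$\name_i(b)=(x_1,\ldots,x_i,y_{i+1},\ldots,y_{D+1}).$$
By induction on $i$, the map $\name_i$ is a bijection from the balls to $[\sigma]^D\times[M]$. Each group therefore contains $\sigma$ balls. A \emph{group query} specifies a group and asks for the pairs $(x,y)$ of its balls.

\begin{lemma}\label{lem:one}
Two distinct balls lie together in at most one group.
\end{lemma}
\begin{proof}
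If they share groups at levels $i<j$, they agree on $x_1,\ldots,x_{j-1}$ and on $y_{i+1},\ldots,y_{D+1}$. They then have the same name at level $i$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:app} follow by reduction from the next result.

\begin{theorem}\label{thm:group}
For every integer $\kappa\ge1$ there is a constant $c$ such that the following holds. For all integers $C,t\ge2$ and $s\ge1$ there is an integer $D$ with $2\le D\le 2^{s(Ct)^{ct}}$ such that, whenever $\ell\ge D$ and $\log N\le w\le\kappa D\ell$, no data structure with $CN$ cells and workspace $s$ answers every group query correctly within $t\sigma$ steps with probability at least $1/2$.
\end{theorem}

\subsection{Pieces and Seeds}
In an execution, each pop is \emph{matched} with the push that stored its word. A set of steps is \emph{closed} if it contains both or neither of every matched pair. A \emph{run} of a set of steps is a maximal subset of consecutive steps.

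\begin{lemma}\label{lem:cut}
Let $T\ge4$ be even. The steps of an execution of length $\tau$ can be partitioned into closed sets, called \emph{pieces}, that have at most $T$ steps each and at most $4\tau/T+2$ runs in total.
\end{lemma}
\begin{proof}
While at least $T/2$ steps remain, take a shortest closed set of at least $T/2$ steps that is contiguous in the remaining sequence. Make it a piece and delete it. If its first and last steps are matched, removing them leaves a shorter closed contiguous set, so the piece has fewer than $T/2+2$ steps. Otherwise it is the concatenation of two shorter closed sets, so it has fewer than $T$ steps. Any steps left at the end form one more piece.

There are at most $2\tau/T+1$ pieces. If two consecutive steps of the execution lie in different pieces, then one of them is the first or last step of the piece that was deleted earlier. Hence there are at most twice as many runs as pieces.
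\end{proof}

The \emph{shape} of a piece lists the action types of its steps and tells which steps begin a run. Its \emph{seed} lists the state and the step number at the beginning of each run. Given the query and the shape, we can \emph{replay} any bit string of the same length as the seed. We run the algorithm on the data structure, starting with an empty stack, and load the state and step number from the string at the beginning of each run. The replay is abandoned if it departs from the shape. Since a piece is closed, the replay of its true seed performs exactly the actions of the piece.

\section{The Lower Bound for Group Reporting}\label{sec:lower}
We now prove Theorem~\ref{thm:group}. We assume that the data structure exists and use it to encode a random input in fewer bits than its entropy.

\subsection{Setup}
Let $\eta=1/(c_0\kappa)$ for a sufficiently large absolute integer constant $c_0$. Define
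\begin{gather*}
r=32t,\qquad p=\frac{\eta}{Cr},\qquad \alpha=\frac{8r}{p},\qquad H=\alpha^r,\qquad
\theta=\frac{p^r}{r(32H)^2},\qquad q=\frac{\eta\theta}{t},\\
T=\frac{192\kappa tsH}{\eta},\qquad L=(pq)^{-T},\qquad D=L^{12},\qquad A=\frac{\eta D\ell}{H}.
\end{gather*}
Here $p$ and $q$ will be sampling rates for cells and balls, $T$ the size of a piece, and $A$ the size of a hint. For fixed $\kappa$, both $1/(pq)$ and $T/s$ are $(Ct)^{O(t)}$. So $\log D=s(Ct)^{O(t)}$, as required.

The integer $L$ is a multiple of $H$ and is at least each of $T$, $C$, $r$, $t/\eta$, $(32H)^2$, and $1/\theta$. Since $D\le\ell$ and $D\ell\le w$, a step number fits in one word and an address in two. In the rest of this section, the constants in $O(\cdot)$ are absolute.

Choose the permutations $\pi_G$ independently and uniformly. Fix the random string so that, in expectation over the input, at least half of the group queries are answered correctly within $t\sigma$ steps. Cut the execution of each such query into pieces by Lemma~\ref{lem:cut}, and ignore the other queries. The pieces have at most $tND$ steps in total. Each query has at most $6t\sigma/T$ runs, so the total length of all seeds is at most
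\begin{equation}\label{eq:seeds}
\frac{ND}{\sigma}\cdot\frac{6t\sigma}{T}\cdot(s+1)w\ \le\ \frac{12\kappa ts\,D\ell}{T}\cdot ND\ =\ \frac{A\cdot ND}{16}.
\end{equation}

A \emph{visit} is a pair $(b,i)$ of a ball and a level. It is \emph{served} if the query for the level $i$ group of $b$ is not ignored. In that case $g(b,i)$ denotes the piece of this query that outputs $b$. The expected number of served visits is at least $ND/2$.

\subsection{Shared Cells}
A cell is \emph{popular} if more than $LD$ pieces probe it. There are at most $tN/L\le\eta N$ popular cells. For a ball $b$ and a cell $c$ that is not popular, let $f(b,c)$ be the number of served visits $(b,i)$ for which $g(b,i)$ probes $c$. We call such a cell \emph{frequent} for $b$ if $f(b,c)\ge D^{2/3}$, and \emph{heavy} for $b$ if $f(b,c)\ge\theta D$. Heavy cells are frequent. The next lemma shows that a typical probe is frequent for only a constant number of the balls in its piece.

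\begin{lemma}\label{lem:share}
The sum of $f(b,c)$ over all pairs such that $c$ is frequent for $b$ is at most $2tND$.
\end{lemma}
\begin{proof}
Fix a cell $c$ that is probed by $d\le LD$ pieces and is frequent for $h$ balls. For each of these pieces $g$, let $h_g\le T$ be the number of those balls that $g$ outputs. The contribution of $c$ to the sum is $\sum_g h_g$. It is at least $hD^{2/3}$ and at most $dT$, so
$$h^2\le \frac{d^2T^2}{D^{4/3}}\le d\cdot\frac{LT^2}{D^{1/3}}\le d.$$
We have $h_g\le1+\binom{h_g}{2}$, and Lemma~\ref{lem:one} gives $\sum_g\binom{h_g}{2}\le\binom h2$. The contribution of $c$ is therefore at most $2d$. The values $d$ sum to at most $tND$ over all cells.
\end{proof}

Call a served visit $(b,i)$ \emph{good} if $g(b,i)$ probes at most $r$ cells that are frequent for $b$. By Lemma~\ref{lem:share}, at most $ND/16$ served visits are not good. So the expected number of good visits is at least $7ND/16$. The lemma also shows that there are at most $2tN/\theta$ pairs $(b,c)$ with $c$ heavy for $b$.

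Let $Z$ contain each cell address with probability $p$, and let $V$ contain each ball, identified by $y$, with probability $q$. These choices are independent of each other and of the input, and they are known to both the encoder and the decoder. A cell is \emph{public} if it is popular or in $Z$. The \emph{public string} $\Pi$ consists of the following.
\begin{itemize}
\item The addresses of the popular cells, and the contents of all public cells.
\item For each ball in $V$, its digits $x$ and the list of addresses of its heavy cells.
\end{itemize}
Its expected length is $O(w(\eta N+pCN+qN+qtN/\theta))=O(\eta Nw)$.

A served visit $(b,i)$ \emph{survives} if every cell probed by $g(b,i)$ is public or heavy for $b$, and every ball other than $b$ that $g(b,i)$ outputs is in $V$. For a fixed input, this has probability at least $(pq)^T=1/L$.

\subsection{From Pieces to Single Balls}
We show that a typical surviving visit lets us find its ball with few probes and without knowing the seed.

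Fix a piece $g$ and number its steps $1,2,\ldots$ in order. Fix a set $J$ of at most $T$ bit positions such that any two distinct addresses probed by $g$ differ in some position of $J$. Such a set is obtained by adding positions greedily. The \emph{signature} of an address consists of its bits in $J$.

A step of $g$ \emph{belongs} to a ball $b$ output by $g$ if it outputs $b$ or probes a cell that is heavy for $b$. The step is \emph{marked} if it belongs to some ball output by $g$. It is \emph{private} to $b$ if it belongs to $b$ and to no other such ball.

Let $W_0$ be the set of all bit strings of the same length as the seed of $g$. Let $W_j$ consist of the strings in $W_{j-1}$ whose replay, in its $j$th step, takes an action of the same type as $g$ does, subject to two further conditions.
\begin{enumerate}[(a)]
\item If step $j$ is marked, the replay probes the same address, or outputs the same ball, as $g$.
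\item If step $j$ is an unmarked probe, the replay probes either the same address as $g$, or a public cell that has the same signature as that address and that $g$ never probes.
\end{enumerate}
The true seed lies in every $W_j$. The \emph{cost} of step $j$ is $\log(|W_{j-1}|/|W_j|)\ge0$, and $\cost(b,i)$ is the total cost of the steps of $g(b,i)$ that are private to $b$. A served visit is \emph{cheap} if its cost is at most $A$. We need two observations.

First, the costs of the steps of a piece sum to at most the length of its seed, and no step is private to two balls. By~\eqref{eq:seeds}, at most $ND/16$ served visits are not cheap.

Second, fix the input. By the form of condition~(b), the sets $W_j$ do not depend on $V$, or on which cells probed by $g$ lie in $Z$. Survival depends on nothing else. Hence the cost of a visit is independent of whether that visit survives.

\begin{lemma}\label{lem:walker}
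There is a decoding procedure with the following property. For every visit $(b,i)$ that is good, cheap, and survives, there is a self-delimiting hint of $O(A)$ bits such that the procedure computes $b$ from $i$, $\name_i(b)$, $Z$, $V$, $\Pi$, and the hint. It makes at most $r$ probes to the data structure, all to cells that are probed by $g(b,i)$ and are not popular.
\end{lemma}
\begin{proof}
Let $g=g(b,i)$. The level and the name determine the group, and thus the query. The hint contains the shape of $g$, the set $J$, and the signature of every probe. For each step it tells whether the step is unmarked, private to $b$, or otherwise marked. It also describes the action of each marked step $j$ as follows.

Suppose step $j$ belongs to a ball $b'\ne b$. Then $b'\in V$ by survival. We write the digit $x_i$ of $b'$. Together with the group it gives $\name_i(b')$, which identifies $b'$ among the balls listed in $\Pi$. If the step is a probe, we also write the index of its address in the list of heavy cells of $b'$. That list has at most $TD$ entries.

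Suppose instead that step $j$ is private to $b$. Sort the possible actions by decreasing number of strings in $W_{j-1}$ whose replay takes that action in step $j$, breaking ties in a fixed way. The true action is taken by exactly $|W_j|$ strings, so its rank is at most $|W_{j-1}|/|W_j|$. We write this rank in the Elias gamma code, using at most one bit more than twice the cost of the step.

The ranks take at most $2A+T$ bits. Everything else takes $O(T(T+\log w+\log(TD)+\ell))=O(T\ell)$ bits. Since $TH/\eta\le L^3\le D$, we have $T\ell\le A$, so the hint has $O(A)$ bits.

The procedure maintains $W_j$, together with the current state, step number, and stack of the replay of each member. From this information for $W_{j-1}$ it computes the next action of every replay. There are three cases.
\begin{enumerate}[(i)]
\item Step $j$ is marked. The hint gives the true action, and so determines $W_j$. If the action is a probe, all remaining replays read the same cell. If the cell is public, its content is in $\Pi$. Otherwise it is heavy for $b$ by survival, and the procedure probes it unless it has done so before.
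\item Step $j$ is an unmarked probe. The true cell is not heavy for $b$, so it is public by survival. By the choice of $J$, no other cell probed by $g$ has the same signature. Condition~(b) therefore says exactly that the replay probes a public cell with the signature given in the hint. The procedure can test this, and $\Pi$ contains the contents of all such cells.
\item Step $j$ is any other step. Only the type of the action has to be tested, and no cell is read.
\end{enumerate}
Exactly one output step is private to $b$, and its action reveals $b$. All probes made by the procedure are to cells that are probed by $g$ and heavy for $b$. There are at most $r$ of these because the visit is good.
\end{proof}

Call a visit \emph{usable} if it is good, cheap, and survives. Divide the levels into $H$ \emph{blocks} of $D/H$ consecutive levels.

\begin{lemma}\label{lem:many}
In expectation, there are at least $NH/4$ pairs of a ball and a block such that the ball has a usable visit in the block.
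\end{lemma}
\begin{proof}
Fix the input, a ball $b$, and a block. Let $\mu$ be the number of good visits of $b$ in the block. For such a visit $(b,i)$, let $I_i$ be the indicator that it survives and let $P_i=\Ex[I_i]\ge1/L$. Put $U=\sum_i I_i/P_i$, so that $\Ex[U]=\mu$.

We first bound the variance of $U$. A visit $(b,i)$ \emph{requires} the cells probed by $g(b,i)$ that are neither popular nor heavy for $b$. For $i\ne j$, the pieces $g(b,i)$ and $g(b,j)$ output no common ball other than $b$, by Lemma~\ref{lem:one}. Hence $\Ex[I_iI_j]/(P_iP_j)=p^{-k}$, where $k$ is the number of cells that both visits require. Fix $i$ and consider the terms $\Ex[I_iI_j]/(P_iP_j)-1$ of the variance.
\begin{itemize}
\item The term $j=i$ is at most $L$.
\item For at most $TD^{2/3}$ other values of $j$, some common required cell is not frequent for $b$. Each of these terms is at most $p^{-T}\le L$.
\item For the remaining nonzero terms, all common required cells are frequent but not heavy for $b$. Since $(b,i)$ is good, there are at most $r\theta D$ such terms, and each is at most $p^{-r}$.
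\end{itemize}
Using $L+TD^{2/3}L\le L^{11}\le D/(32H)^2$, we get
$$\mathrm{Var}(U)\ \le\ D\left(L+TD^{2/3}L+r\theta Dp^{-r}\right)\ \le\ \frac{2D^2}{(32H)^2}.$$
It follows that $\Ex|U-\mu|\le D/(16H)$.

Let $U'$ be the part of the sum $U$ that comes from visits that are not cheap. Since cost and survival of a visit are independent, $\Ex[U']$ is the expected number of good visits of $b$ in the block that are not cheap. Let $F$ be the indicator that $b$ has a usable visit in the block. If $F=0$ then $U=U'$, and we always have $\mu\le D/H$. In both cases
$$\frac DH\,F\ \ge\ \mu-|U-\mu|-U'.$$
Sum this over all $NH$ pairs of a ball and a block, and take expectations, now also over the input. The right side becomes at least $7ND/16-ND/16-ND/16>ND/4$.
\end{proof}

\subsection{The Encoding}
For every pair counted in Lemma~\ref{lem:many}, select one usable visit. We call the execution of the procedure of Lemma~\ref{lem:walker} for this visit a \emph{walker}. We now eliminate the probes of the walkers one round at a time, adapting the argument of~\cite{GL}. Walkers of the same ball either probe many different cells, so that a random sample hits one of them, or they meet in a common cell, and the meeting reveals part of the input.

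Let $Z_1,\ldots,Z_r$ be fresh independent samples of the cell addresses, each with rate $p$ and known to the decoder. A walker is \emph{$k$-alive} if, for every $j\le k$, its $j$th probe is in $Z_j$ or does not exist. Every walker is $0$-alive.

The input is a table with one entry for each visit $(b,j)$, namely the value $x_j=\pi_G(y_j)$ for the level $j$ group $G$ of $b$. The digits $x_1,\ldots,x_j,y_j,\ldots,y_{D+1}$ of $b$ determine both the position of this entry and its value. We encode the table as follows.
\begin{enumerate}
\item Write $\Pi$.
\item Write $ND$ bits that tell which pairs of a level and a name have a walker. Then write the hints of the at most $NH$ walkers.
\item Write the contents of the cells in $Z_1,\ldots,Z_r$.
\item For each $k\le r$, write a \emph{link} for each $(k-1)$-alive walker that makes a $k$th probe. Among the $(k-1)$-alive walkers whose $k$th probe has the same address, the link identifies the one of highest level that has the same ball.
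\item Write, in a fixed order and with $\ell$ bits each, all entries that are not \emph{known} in the sense defined below.
\end{enumerate}

From parts 1--3 the decoder can run each walker for as long as it stays alive. In particular, it finds the address of the $k$th probe of every $(k-1)$-alive walker, so it can interpret the links. It learns entries in two ways.
\begin{itemize}
\item An $r$-alive walker runs to completion and reveals its ball $b$. This gives all $D$ entries of $b$.
\item A link from level $i$ to level $i'$ gives $\name_i(b)$ and $\name_{i'}(b)$ for one ball $b$. This gives the entries $(b,j)$ for $i<j\le i'$.
\end{itemize}
These are the known entries. With part 5, the decoder recovers the whole input.

\begin{lemma}\label{lem:known}
The expected number of known entries is at least $ND/8$.
\end{lemma}
\begin{proof}
Fix the input, $Z$, $V$, and a ball $b$. For $0\le k\le r$, divide the levels into \emph{$k$-blocks} of $\alpha^kD/H$ consecutive levels. The $0$-blocks are the blocks of Lemma~\ref{lem:many}, and there is a single $r$-block. Let $B_k$ be the union of the $k$-blocks that contain a $k$-alive walker of $b$. Let $K$ be the set of levels $j$ for which the entry $(b,j)$ is known. An $r$-alive walker reveals all of $b$, so $B_r\subseteq K$. Therefore
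\begin{equation}\label{eq:loss}
|K|\ \ge\ |B_0|-\sum_{k=1}^r\big|B_{k-1}\setminus(B_k\cup K)\big|.
\end{equation}

To bound the $k$th term, fix $Z_1,\ldots,Z_{k-1}$ and a $k$-block. Consider the $(k-1)$-alive walkers of $b$ in this block. If one of them makes no $k$th probe, the block lies in $B_k$ and contributes nothing. Otherwise, let their $k$th probes go to $d$ distinct addresses. The block again lies in $B_k$ unless $Z_k$ misses all $d$ addresses, which has probability $(1-p)^d$.

For each of the $d$ addresses, call the lowest and the highest of these walkers that probe it \emph{extreme}. The links make all levels strictly between the two known. So a $(k-1)$-block that contains one of the walkers under consideration, but no extreme one, lies in $K$. At most $2d$ of the $(k-1)$-blocks contain an extreme walker.

The expected contribution of the $k$-block is thus at most $2d(1-p)^d\le1/p$ of its $\alpha$ sub-blocks. Hence the $k$th term of~\eqref{eq:loss} has expectation at most $D/(p\alpha)=D/(8r)$, and $\Ex|K|\ge|B_0|-D/8$. By Lemma~\ref{lem:many}, the sum of $|B_0|$ over all balls has expectation at least $ND/4$. The lemma follows.
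\end{proof}

It remains to add up the expected lengths. Part 1 takes $O(\eta Nw)$ bits. Part 2 takes $ND+O(NHA)=ND+O(\eta ND\ell)$ bits. Part 3 takes $rpCNw=\eta Nw$ bits.

For part 4, recall that a walker probes only cells that are not popular and that its own piece probes. A given address is therefore probed by at most $LD\cdot T\le D^2$ walkers, and a link takes $O(\log D)$ bits. All links together take $O(NHr\log D)=O(ND)$ bits. By Lemma~\ref{lem:known}, part 5 takes at most $\frac78ND\ell$ bits.

Since $w\le\kappa D\ell$ and $\ell\ge1/\eta$, the total expected length is at most
$$\left(\tfrac78+O(\eta\kappa)\right)ND\ell.$$
The code is prefix-free given the samples, and the samples are independent of the input. So its expected length is at least the entropy of the input, which is
$$\frac{ND}{\sigma}\log(\sigma!)\ \ge\ ND(\ell-2)\ \ge\ (1-2\eta)ND\ell.$$
For $c_0$ large enough these two bounds contradict each other. This proves Theorem~\ref{thm:group}.

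\section{Applications}\label{sec:app}
We derive Theorems~\ref{thm:main} and~\ref{thm:app} from Theorem~\ref{thm:group}. Each reduction below turns a solution with parameters $C,t,s,Q$ for inputs of size $n$ into a solution for group reporting with $N\le n$ balls. The new solution has $O(CN)$ cells, workspace $s+O(1)$, and expected query time $O(Q+t\sigma)$. The constants do not depend on $D$.

Given such a reduction, choose a constant $\kappa$ with $w\le(\kappa/4)\log n$. Let $D$ be the value that Theorem~\ref{thm:group} provides for the resulting parameters $O(C)$, $O(t)$, and $s+O(1)$. Suppose that $4D^2\log Q\le\log n$, and put
$$\ell=\left\lfloor\frac{\log n}{2D}\right\rfloor,\qquad\lambda=D\ell.$$
Then $\ell\ge D$, $\sigma\ge Q$, and $\frac14\log n\le\lambda\le\frac12\log n$. The expected query time is $O(t\sigma)$. If we stop each query after six times this bound, it still succeeds with probability at least $2/3-1/6=1/2$. This contradicts Theorem~\ref{thm:group}. Hence
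$$\log(\log n/\log Q)<2+2\log D=s(Ct)^{O(t)},$$
which is~\eqref{eq:main}.

In the reductions we use the number $\hat y(b)=\sum_{j=1}^{D+1}y_j\sigma^{j-1}\in[N]$. Fixing $y_{i+1},\ldots,y_{D+1}$ is the same as restricting $\hat y$ to an interval. All digits are written in binary with fixed width.

\subsection{Substring Range Reporting}
Take a binary de Bruijn string of length $2^\lambda+\lambda-1$, in which every string of length $\lambda$ occurs exactly once. Let $S$ consist of $M=\lfloor n/2^{\lambda+1}\rfloor$ copies of it, padded to length $n$. Then $N\ge n/4$.

Assign to each ball $b$ the position at which $x_1\cdots x_D$ starts in copy number $y_{D+1}$. These positions are distinct because $\name_D$ is a bijection. Give the position of $b$ the label $1+\hat y(b)$, and give all other positions the label $0$.

The balls in the group $(i;x_1,\ldots,x_{i-1};y_{i+1},\ldots,y_{D+1})$ correspond exactly to the occurrences of $P=x_1\cdots x_{i-1}$ whose labels lie in the interval determined by $y_{i+1},\ldots,y_{D+1}$. A table of $O(n)$ cells translates each reported position into its ball with $O(1)$ probes. For $i=1$ the pattern would be empty, so we answer these queries directly from a table indexed by $y$. This proves Theorem~\ref{thm:main}.

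\subsection{Planar Range Reporting}
Let $M=\lfloor n/2^\lambda\rfloor$, so that $N\ge n/2$. Map each ball $b$ to the point $(\hat x(b),\hat y(b))$, where
$$\hat x(b)=y_{D+1}\sigma^D+\sum_{j=1}^Dx_j\sigma^{D-j}.$$
Add the points $(j,j)$ for $N\le j<n$. A group fixes the leading digits of both coordinates, so its balls are the points in a rectangle inside $[N]\times[N]$. Each point determines its ball. This proves Theorem~\ref{thm:app}(i).

\subsection{Compact String Indexing}
We store each ball as a record with a separator in the middle, in the spirit of the reduction of Chien et al.~\cite{CHSTV}. The record of a ball is
$$y_1\cdots y_D\,y_{D+1}\ \#\ x_1\cdots x_D,$$
where $y_{D+1}$ has $\lceil\log n\rceil$ bits. We encode the symbols $0$, $1$, and $\#$ as $00$, $10$, and $110$. All records then have the same length $R=\Theta(\log n)$. Let $M=\lfloor n/(R2^\lambda)\rfloor$, concatenate the records in order of $\hat y$, and pad with zeros to length $n$. We have $N=\Theta(n/\log n)$, so an index of $Cn$ bits occupies $O(CN)$ cells.

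To answer a group query, search for the encoding of $y_{i+1}\cdots y_{D+1}\,\#\,x_1\cdots x_{i-1}$, which has length at most $4\log n$. The substring $11$ occurs only at the start of an encoded $\#$, so every occurrence is aligned with a record. The occurrences are therefore exactly the balls of the group. The position of an occurrence determines $y$, and a table of $N$ cells gives $x$. This proves Theorem~\ref{thm:app}(ii).

Position-restricted substring searching and indexing with intervals or gaps all contain string indexing as a special case. The same lower bound thus holds for them when space is measured in bits.

\section{The Role of Workspace}\label{sec:limits}
The workspace $o(\log\log n)$ in Corollary~\ref{cor:main}(i) is as large as it can be without settling the unrestricted problem for our planar inputs. To see this, take any planar structure with $O(\log\log n+\occ)$ probes per query and no limit on its workspace. Splitting the range of $x_i$ divides a group into rectangles with at most $\lceil\log\log n\rceil$ points each. Each rectangle is answered with $O(\log\log n)$ probes, and a state that records the words read so far is enough to simulate them. So the structure answers group queries in $O(\sigma)$ time with workspace $O(\log\log n)$. Extending the lower bound for these inputs from workspace $o(\log\log n)$ to workspace $O(\log\log n)$ would therefore exclude all linear space structures with optimal query time.

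Two other questions remain open. The first is to close the gap between $n(\log\log n)^{\Omega(1)}$ and $O(n\log^\varepsilon n)$ words for constant workspace. The second concerns position-restricted substring searching, where the labels are the positions themselves. Our results exclude $O(n)$ bits for this special case, but not $O(n)$ words.

\begin{thebibliography}{99}
\small
\bibitem{AHZ} P.~Afshani, C.~Hamilton, and N.~Zeh. Cache-oblivious range reporting with optimal queries requires superlinear space. In \emph{Proc. SoCG}, 2009.
\bibitem{ABR} S.~Alstrup, G.~S. Brodal, and T.~Rauhe. New data structures for orthogonal range searching. In \emph{Proc. FOCS}, 2000.
\bibitem{BM} J.~L. Bentley and H.~A. Maurer. Efficient worst-case data structures for range searching. \emph{Acta Informatica}, 13, 1980.
\bibitem{BG} P.~Bille and I.~L. G{\o}rtz. Substring range reporting. In \emph{Proc. CPM}, 2011. arXiv:1108.3683.
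\bibitem{BC} A.~Borodin and S.~Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 11(2), 1982.
\bibitem{CLP} T.~M. Chan, K.~G. Larsen, and M.~P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. In \emph{Proc. SoCG}, 2011. arXiv:1103.5510.
\bibitem{Ch88} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17(3), 1988.
\bibitem{Ch90} B.~Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM}, 37(2), 1990.
\bibitem{CHSTV} Y.-F. Chien, W.-K. Hon, R.~Shah, S.~V. Thankachan, and J.~S. Vitter. Geometric BWT: Compressed text indexing via sparse suffixes and range searching. \emph{Algorithmica}, 71(2), 2015.
\bibitem{GL} A.~Gr{\o}nlund and K.~G. Larsen. Towards tight lower bounds for range reporting on the RAM. In \emph{Proc. ICALP}, 2016. arXiv:1411.0644.
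\bibitem{GV} R.~Grossi and J.~S. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. \emph{SIAM J. Comput.}, 35(2), 2005.
\bibitem{KK} D.~Kempa and T.~Kociumaka. Cell-probe lower bounds and complexity-preserving reductions for suffix array queries. arXiv:2608.19172, 2026.
\bibitem{Lit} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2(4), 1988.
\bibitem{MN} V.~M\"akinen and G.~Navarro. Position-restricted substring searching. In \emph{Proc. LATIN}, 2006.
\bibitem{PTW} R.~Panigrahy, K.~Talwar, and U.~Wieder. Lower bounds on near neighbor search via metric expansion. In \emph{Proc. FOCS}, 2010.
\bibitem{Pat} M.~P\u{a}tra\c{s}cu. Unifying the landscape of cell-probe lower bounds. \emph{SIAM J. Comput.}, 40(3), 2011.
\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Time-space trade-offs for predecessor search. In \emph{Proc. STOC}, 2006.
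\bibitem{Rao} S.~S. Rao. Time-space trade-offs for compressed suffix arrays. \emph{Inf. Process. Lett.}, 82(6), 2002.
\end{thebibliography}

\end{document}
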